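\documentclass[12pt,oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P_p}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Universality for Bootstrap Percolation on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $\U$-bootstrap percolation on $\{0,1\}^d$, a site becomes infected when it
sees an infected copy of one of finitely many prescribed patterns. We show that,
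as $d\to\infty$, all these models are classified by one integer, the smallest
cover number $\tau$ of a pattern: the critical probability is always
$\exp(-\Theta(d^{1/2^{\tau-1}}))$. The case of the $r$-neighbour model, where
$\tau=r$, was conjectured by Balogh, Bollob\'as and Morris and recently proved by
Chen and Yang. We also find the order of the logarithm of the percolation
probability below this scale, and the order of the percolation time between this
scale and polynomially small densities. Finally, the smallest percolating sets
have size $(\gamma+o(1))d^{\tau-1}$ for some $\gamma>0$, and the maximal
percolation time is $2^d$ up to a polynomial factor whenever $\tau\ge3$.
\end{abstract}

\section{Introduction}
In the $r$-neighbour bootstrap percolation of Chalupa, Leath and
Reich~\cite{CLR}, a site of a graph becomes infected for good once $r$ of its
neighbours are infected. An initial set percolates if the infection reaches every
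site. The central problem is to find the critical probability $p_c$, the density
at which a random initial set becomes likely to percolate. On grids of fixed
dimension its order was found in~\cite{AL,CC,CM} and its asymptotic value
in~\cite{Hol,BBDM}.

It is natural to ask how much of this depends on the particular rule.
Bollob\'as, Smith and Uzzell~\cite{BSU} introduced $\U$-bootstrap percolation, in
which any local monotone rule is allowed. The resulting programme led to
universality theorems, first in the plane~\cite{BSU,BPS,BDMS} and then, in the
work of Balister, Bollob\'as, Morris and Smith~\cite{BBMS}, in every fixed
dimension. These sort all models into a few classes according to the scaling of
$p_c$.

When the dimension grows, results have concerned particular rules. On the
hypercube the $2$-neighbour model was analysed by Balogh and
Bollob\'as~\cite{BB} and by Balogh, Bollob\'as and Morris~\cite{BBM}, and some
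models of longer range by Zhu~\cite{Zhu}. It was conjectured in~\cite{BBM} that
$p_c=\exp(-\Theta(d^{1/2^{r-1}}))$ for every fixed $r$, and this has just been
proved by Chen and Yang~\cite{CY}. On the extremal side, the size of the smallest
percolating sets is known for subcube completion~\cite{BBMR} and, asymptotically,
for the $r$-neighbour model~\cite{MN}. The maximal percolation time is quadratic
in $d$ for $r=2$ by a result of Przykucki~\cite{Prz}, while
Hartarsky~\cite{Har} showed that it is $2^d/d$ up to a polylogarithmic factor for
$r\ge3$. The latter paper proposed extending the $\U$-bootstrap setting to the
hypercube. It asked about the maximal time in that setting, and about the
percolation time of random sets.

We prove a universality theorem for the hypercube. Seen from the site to be
infected, a pattern is a family of sets of directions, that is, a hypergraph. Let
$\tau$ be the least number of directions which meet all the edges of one of the
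patterns. We show that $p_c=\exp(-\Theta(d^{1/2^{\tau-1}}))$ for \emph{every}
model, whatever the number, size and shape of its patterns. Theorem~\ref{th:main}
also gives the order of the logarithm of the percolation probability at all
densities below this scale. Above it, and up to polynomially small densities, it
gives the order of the percolation time, both typically and in conditional mean.
This answers the question of~\cite{Har} on random sets in that range. As far as
we know, these two estimates are new even for the $3$-neighbour model.
Theorem~\ref{th:ext} shows that $\tau$ governs the smallest percolating sets as
well, and that the exponentially slow percolation found in~\cite{Har} occurs in
all models with $\tau\ge3$.

The main difficulty is the lower bound on $p_c$. Its probabilistic part follows
the scheme of Chen and Yang~\cite{CY}: groups of initial infections are merged
repeatedly, each group is enclosed in a chain of closed sets, and differences of
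these sets restrict the position of a smaller group relative to a larger one. We
claim no novelty for that scheme. However, the sets in~\cite{CY} are closed under
nearest-neighbour rules, and this property gives no control over other rules. For
instance, in large dimension a Hamming code is stable even for the $2$-neighbour
rule, but percolates in one step when the pattern consists of $r$ disjoint
triples. What we need are chains which are closed for all rules of a given cover
number at once (Proposition~\ref{prop:chain}). We obtain them from zero sets of
polynomials, by means of an expansion inequality between Hilbert functions in
consecutive degrees (Lemma~\ref{lem:expand}). Linear algebra was brought into the
subject in~\cite{BBMR,MN}. Our polynomials are related to the univariate ones of
Hambardzumyan, Hatami and Qian~\cite{HHQ}, and our closed sets are a variant of
the finite degree Zariski closure of Nie and Wang~\cite{NW}.

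\section{Notation}
Logarithms are to base $2$ and $[d]=\{1,\dots,d\}$. Constants, including implicit
ones, depend only on the model, and $d$ is assumed large.

\paragraph{Hypercubes}
We identify the sites of $Q_d=\{0,1\}^d$ with subsets of $[d]$ and add them
modulo $2$. We write $\|x\|$ for the size of $x$, $\dist(x,y)=\|x+y\|$, and
$B(x,s)$ for the ball of radius $s$ around $x$. For a set of \emph{directions}
$I\subset[d]$, the subcube $Q_I$ consists of the subsets of $I$.

\paragraph{Update families}
\begin{defn}
A \emph{rule} is a non-empty family of non-empty subsets of $[m]$, where $m$ is a
fixed integer. An \emph{update family} $\U$ is a non-empty set of rules. Starting
from $A_0=A\subset Q_d$, we obtain $A_{t+1}$ by adding to $A_t$ every site $x$
for which there are $X\in\U$ and an injection $\sigma:[m]\to[d]$ with
\[x+\sigma(e)\in A_t\quad\text{for all }e\in X.\]
The \emph{percolation time} $T$ is the first $t$ with $A_t=Q_d$, or $\infty$ if
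there is none. The set $A$ \emph{percolates} if $T<\infty$ and is \emph{stable}
if $A_1=A$.
\end{defn}
Under $\Pp$ each site belongs to $A$ independently with probability $p$. We set
$p_c(d,\U)=\inf\{p:\Pp(T<\infty)\ge1/2\}$. We denote by $\mu_\U(d)$ the least size
of a percolating set and by $M_\U(d)$ the largest finite value of $T$.

\begin{defn}
The \emph{cover number} $\tau(X)$ of a rule is the least size of a set meeting
every $e\in X$. We set $\tau(\U)=\min_{X\in\U}\tau(X)$ and write throughout
\[k=\tau(\U)-1.\]
\end{defn}
\begin{ex}
The $r$-neighbour model has the single rule $\{\{1\},\dots,\{r\}\}$, so
$\tau=r$. A rule using only sites at distance $2$ is a graph, and $\tau$ is its
vertex cover number. The \emph{subcube completion} family $\W_k$ has a single
rule, formed by all non-empty subsets of $[k+1]$. It infects the last healthy
site of any $(k+1)$-dimensional subcube, and $\tau(\W_k)=k+1$.
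\end{ex}
We say that a set of directions $J$ \emph{shields} $x$ from $S\subset Q_d$ if
every site of $S$ differs from $x$ in some direction of $J$. The following is
immediate from the definitions.
\begin{rem}\label{rem:shield}
Let $x\notin S$. Suppose that, for every set $I$ of $m$ directions, some set of
at most $k$ directions shields $x$ from $S\cap(x+Q_I)$. Then $S$ does not infect
$x$ in one step.
\end{rem}

\paragraph{Snakes}
A \emph{$\kappa$-snake} of length $\lambda$ is a path $(S_t)_{t=0}^\lambda$ in a
hypercube such that $\dist(S_t,S_{t'})\ge\min(\kappa,|t-t'|)$ for all $t,t'$. We
denote by $s_\kappa(d)$ the largest length of a $\kappa$-snake in $Q_d$.

\section{The Main Results}
Given the density $p$, we set
\[L=\log\frac1p,\qquad D=L^{2^k},\qquad
\Lambda=L\prod_{j=0}^{k-1}\min\bigl(d,L^{2^j}\bigr).\]
For $L\ge1$ we have $\Lambda\ge\min(D,Ld)$, and $\Lambda=D$ if $D\le d$.

\begin{thm}\label{th:main}
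For every update family $\U$, with cover number $\tau=k+1$,
\[p_c(d,\U)=\exp\left(-\Theta\left(d^{1/2^{\tau-1}}\right)\right).\]
More precisely, there is a constant $C$ such that the following hold.
\begin{enumerate}
\item If $D\ge Cd$, then $\Pp(T<\infty)=\exp(-\Theta(\Lambda))$.
\item If $D\le d/C$ and $p\le d^{-C}$, then with probability $1-o(1)$
\[T=\Theta\left(\frac{D}{\log(d/D)}\right),\]
and $\mathbb E_p[T\mid T<\infty]$ has the same order.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:ext}
Let $\U$ be an update family with cover number $\tau$.
\begin{enumerate}
\item There is $\gamma>0$ such that $\mu_\U(d)=(\gamma+o(1))d^{\tau-1}$.
\item If $\tau\ge3$, then $M_\U(d)\ge s_\kappa(d-O(1))/\kappa$ for
$\kappa=2m+1$, and $M_\U(d)=2^dd^{-O(1)}$.
\end{enumerate}
\end{thm}

\begin{rem}
Only the bounded range of the rules matters in Theorem~\ref{th:main}. Suppose that
we allow infinitely many finite rules, whose members all have size at most $R$. A
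rule of cover number greater than $k$ contains another such rule with at most
$1+R+\dots+R^k$ members: choose a member, then for each of its elements a member
avoiding it, and so on. Hence the process lies between those of two finite
families with the same cover number, and the bounds proved below apply to it.
\end{rem}

We begin with the lower bound on $p_c$. Here is the idea. We define $j$-closed
sets, from which any other site is locally shielded by $j$ directions. A union of
closed sets is then stable if, near each site, their degrees add up to at most
$k$. A group of nearly $\Lambda/L$ infections may need degree $k$ by itself, which
seems to leave no room for the other infections around it. However, we show that
it needs the full degree only on a set of size $2^{\varepsilon L}$, degree at
least $k-1$ only on a set of size $2^{\varepsilon L^2}$, degree at least $k-2$
only on a set of size $2^{\varepsilon L^4}$, and so on. Each of these sets is
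unlikely to be hit by a group large enough to push the total above $k$.

\subsection{Closed sets}
Let $\F$ be an infinite field of characteristic $2$. Fix linear forms
$\ell_1,\dots,\ell_d$ in $u=(u_1,\dots,u_m)$ such that any $m$ of them are
linearly independent, for example $\ell_i(u)=\sum_s\theta_i^{s-1}u_s$ with
distinct $\theta_i\in\F$. Let $\mathcal P_j$ be the space of polynomials of degree
at most $j$ in $u_1,\dots,u_m,\xi_1,\dots,\xi_d$. For $f\in\mathcal P_j$ and
$x\in Q_d$ set
\[f_x=f\bigl(u,x_1\ell_1(u),\dots,x_d\ell_d(u)\bigr)\in\F[u].\]
Let $\I_j(E)=\{f\in\mathcal P_j:f_x=0\text{ for all }x\in E\}$, let $\rho_j(E)$ be
its codimension in $\mathcal P_j$, and let
\[\rho_j(S\mid E)=\rho_j(S\cup E)-\rho_j(E).\]
This is the rank of the map $f\mapsto(f_x)_{x\in S}$ on $\I_j(E)$. Hence it is
non-decreasing in $j$ and $S$ and non-increasing in $E$. For $j\le k$ it is at most
$K|S|$, where $K=\binom{m+k}{k}$. Also, $\rho_0(E)=1$ for every non-empty $E$.

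We call $E$ \emph{$j$-closed} if $\rho_j(\{x\}\mid E)>0$ for all $x\notin E$.

\begin{lem}\label{lem:shield}
If $E$ is $j$-closed, $x\notin E$ and $|I|=m$, then some set of at most $j$
directions shields $x$ from $E\cap(x+Q_I)$.
\end{lem}
\begin{proof}
Take $f\in\I_j(E)$ with $f_x\ne0$. Use the forms $(\ell_i)_{i\in I}$ as the
variables of $\F[u]$, pick a monomial appearing in $f_x$, and let $J\subset I$
index the variables in that monomial. Then $|J|\le j$. If $y\in x+Q_I$ agrees with
$x$ on $J$, then $f_y-f_x$ lies in the ideal generated by
$(\ell_i)_{i\in I\setminus J}$. So the monomial also appears in $f_y$, and
$y\notin E$.
\end{proof}

The key lemma says that a large set of small rank has a part whose rank grows by
a large factor when the degree goes up by one.

\begin{lem}\label{lem:expand}
There is a constant $C_1$ with the following property. Let $1\le j\le k$ and
$a\ge1$, let $E$ be $(j-1)$-closed, and let $Y\subset Q_d\setminus E$ satisfy
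\[|Y|>2^{C_1a},\qquad\rho_{j-1}(Y\mid E)\le a^{2^k}.\]
Then $\rho_j(S\mid E)\ge a\,\rho_{j-1}(S\mid E)$ for some non-empty $S\subset Y$.
\end{lem}

We first prove a version for scalar functions on a whole cube. If $N$ is a space
of functions $Q_h\to\F$, we write $N|_S$ for the space of their restrictions to
$S$. We set $N^+=N+z_1N+\dots+z_hN$, where the $z_i$ are the coordinate functions.

\begin{lem}\label{lem:cube}
Let $t,b$ be positive integers and $h=tb$. Let $N$ be a space of functions
$Q_h\to\F$ with no common zero and with $\dim N\le\frac12(b/2)^t$. Then for some
non-empty $S\subset Q_h$
\[\dim N^+|_S\ge\frac{b}{4t}\dim N|_S.\]
\end{lem}
\begin{proof}
Choose a non-empty $S$ maximising $|S|/\dim N|_S$ and let $r=\dim N|_S\ge1$.
Comparing $S$ with $Q_h$ gives
\begin{equation}\label{eq:S}
|S|\ge2^hr/\dim N\ge2^{h+1}(2/b)^tr.
\end{equation}
Let $N_0=\mathbf 1_SN$, a space of dimension $r$, and suppose for a contradiction
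that $\dim N_0^+<br/(4t)$. We will find a large subspace of $N_0$ with small
support.

For $v\in\{0,1\}^i$ let $Q(v)$ be the subcube of sites beginning with $v$. For a
subspace $V\subset N_0$ let $\delta_i(V)$ be the average of $\dim V|_{Q(v)}$ over
$v\in\{0,1\}^i$. This is non-increasing in $i$. Moreover, $\delta_0(V)=\dim V$, and
$2^h\delta_h(V)$ is the number of sites where some function of $V$ is non-zero.
For $1\le i\le h$ set
\[V^i=\{g\in V:z_ig\in V+z_1V+\dots+z_{i-1}V\}.\]
Adding $z_iV$ to $V+z_1V+\dots+z_{i-1}V$ increases the dimension by exactly
$\dim(V/V^i)$, so
\begin{equation}\label{eq:codim}
\sum_{i=1}^h\dim(V/V^i)\le\dim N_0^+<\frac{br}{4t}.
\end{equation}
We claim that also
\begin{equation}\label{eq:delta}
\delta_i(V^i)\le\delta_{i-1}(V)-\delta_i(V).
\end{equation}
Indeed, fix $v\in\{0,1\}^{i-1}$ and let $g\in V^i$. As $z_1,\dots,z_{i-1}$ are
constant on $Q(v)$, the restriction of $z_ig$ to $Q(v)$ belongs to $V|_{Q(v)}$. It
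vanishes on $Q(v0)$ and equals $g$ on $Q(v1)$. Therefore
\[\dim V^i|_{Q(v1)}\le\dim V|_{Q(v)}-\dim V|_{Q(v0)}.\]
Using $(1-z_i)g$ gives the same inequality with $0$ and $1$ exchanged, and
averaging yields~\eqref{eq:delta}.

We now define $N_0\supset N_1\supset\dots\supset N_t$. Given $V=N_s$, consider the
$b$ indices $sb<i\le(s+1)b$. By~\eqref{eq:codim}, fewer than half of them have
$\dim(V/V^i)\ge r/(2t)$. By summing~\eqref{eq:delta}, fewer than half have
$\delta_i(V^i)>(2/b)\delta_{sb}(V)$. Choose $i$ with neither property and set
$N_{s+1}=V^i$, so that $\delta_{(s+1)b}(N_{s+1})\le(2/b)\delta_{sb}(N_s)$.

In the end $\dim(N_0/N_t)<r/2$ and $\delta_h(N_t)\le(2/b)^tr$. By~\eqref{eq:S},
all the functions of $N_t$ vanish on a set $S'\subset S$ with $|S'|\ge|S|/2$. But
then $\dim N|_{S'}<r/2$, contrary to the choice of $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Set $t=2^k$, $b=\lceil4tKa\rceil$, $h=tb$ and $C_1=10t^2K$, so that $|Y|>4^h$. The
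values of a uniformly random affine map $\pi:\F_2^d\to\F_2^h$ are uniform and
pairwise independent. By Chebyshev's inequality, a given point lies outside
$\pi(Y)$ with probability at most $2^h/|Y|<2^{-h}$. We may therefore fix an affine
$\pi$ which maps some $Y'\subset Y$ bijectively onto $Q_h$.

For $\omega\in\F^m$ let $N_\omega$ be the space of functions
$x\mapsto f_x(\omega)$ on $Y'$, where $f\in\I_{j-1}(E)$. Choose $\omega$ so that all
$\ell_i(\omega)$ are non-zero and so that it maximises $\dim N_\omega|_S$ for all
$S\subset Y'$ simultaneously. This only requires avoiding the zeros of finitely
many non-zero polynomials (the $\ell_i$ and one minor for each $S$), which is
possible as $\F$ is infinite. Write $N=N_\omega$. A polynomial of degree at most
$k$ in $u$ is determined by its values at $K$ suitable points, so
\begin{equation}\label{eq:slice}
\dim N|_S\le\rho_{j-1}(S\mid E)\le K\dim N|_S\qquad\text{for all }S\subset Y'.
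\end{equation}
As $E$ is $(j-1)$-closed, it follows that $N$ has no common zero. It also follows
that $\dim N\le a^t\le\frac12(b/2)^t$.

Identify $Y'$ with $Q_h$ through $\pi$. Since $\F$ has characteristic $2$, each
coordinate function of $Q_h$ has the form $x\mapsto c+\sum_{i\in J}x_i$, with the
sum taken in $\F$. This equals $g_x(\omega)$ for
$g=c+\sum_{i\in J}\xi_i/\ell_i(\omega)\in\mathcal P_1$. As
$g\,\I_{j-1}(E)\subset\I_j(E)$, we get $\rho_j(S\mid E)\ge\dim N^+|_S$ for all
$S\subset Y'$. For the set $S$ provided by Lemma~\ref{lem:cube}, this
and~\eqref{eq:slice} give
\[\rho_j(S\mid E)\ge Ka\dim N|_S\ge a\,\rho_{j-1}(S\mid E).\qedhere\]
\end{proof}

We can now build the chains. The extremal choice in the proof is in the spirit of
the Harder--Narasimhan filtration.

\begin{prop}\label{prop:chain}
Let $1\le j\le k$ and $1\le a_1\le\dots\le a_j$. Write $w_i=a_1\cdots a_i$, with
$w_0=1$. If $W\subset Q_d$ and $K|W|<w_j\le a_1^{2^k}$, then there are sets
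\[\varnothing=E_0\subset E_1\subset\dots\subset E_j,\qquad W\subset E_j,\]
such that $E_i$ is $i$-closed and $|E_i\setminus E_{i-1}|\le2^{C_1a_{j+1-i}}$ for
$1\le i\le j$.
\end{prop}
\begin{proof}
Set $E_{-1}=\varnothing$. Among all chains $E_0\subset\dots\subset E_j$ with
$W\subset E_j$, choose one which minimises
\[\Psi=\sum_{i=0}^jw_{j-i}\,\rho_i(E_i\mid E_{i-1})\]
and, subject to this, maximises $\sum_i|E_i|$. The chain
$(\varnothing,\dots,\varnothing,W)$ shows that $\Psi\le K|W|<w_j$. A non-empty
$E_0$ would contribute $w_j$, so $E_0=\varnothing$.

Suppose that $x\notin E_i$ and $\rho_i(\{x\}\mid E_i)=0$, and add $x$ to
$E_i,\dots,E_j$. The terms of $\Psi$ up to index $i$ are unchanged. For $l>i$ the
rank $\rho_l(E_l\mid E_{l-1})$ becomes $\rho_l(E_l\mid E_{l-1}\cup\{x\})$, which is
no larger. This contradicts our choice, so every $E_i$ is $i$-closed.

Finally, let $Y=E_i\setminus E_{i-1}$ and $a=a_{j+1-i}$, and suppose that
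$|Y|>2^{C_1a}$. We have
\[\rho_{i-1}(Y\mid E_{i-1})\le\rho_i(Y\mid E_{i-1})\le\Psi\le a^{2^k},\]
so Lemma~\ref{lem:expand} provides a non-empty $S\subset Y$. Adding $S$ to
$E_{i-1}$ changes $\Psi$ by
\[w_{j-i}\bigl(a\,\rho_{i-1}(S\mid E_{i-1})-\rho_i(S\mid E_{i-1})\bigr)\le0,\]
which is again a contradiction.
\end{proof}

\subsection{Clusters}
We next feed these chains into a merging procedure of the kind used in~\cite{CY}.
Fix a small constant $\varepsilon>0$ and assume in this subsection that
$L\ge\varepsilon^{-1}\log d$. Set $w_0=1$ and, for $1\le j\le k$,
\[a_j=\varepsilon\min(d,Lw_{j-1}),\qquad w_j=a_jw_{j-1}.\]
Then $\log d\le a_1\le\dots\le a_k\le\varepsilon d$. As $a_j\le a_1w_{j-1}$,
induction gives $w_j\le a_1^{2^j-1}$. Induction also gives
$a_j=\Theta(\min(d,L^{2^{j-1}}))$, so that $Lw_k=\Theta(\Lambda)$.

A \emph{rooted set} is a set $W\subset Q_d$ with a distinguished element. It is
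\emph{large} if $K|W|\ge w_k$. Otherwise it is \emph{small}, and its \emph{order}
is the $j\in[k]$ with $w_{j-1}\le K|W|<w_j$. For each small set rooted at $0$ fix
a chain $E_0(W)\subset\dots\subset E_j(W)$ as in Proposition~\ref{prop:chain}, and
extend this choice to other roots by translation. Define
\[E(W)=E_j(W),\qquad Z_i(W)=E_j(W)\setminus E_{j-i}(W)\quad(1\le i\le j).\]
We call $E(W)=Z_j(W)$ the \emph{envelope} of $W$. With $C_2=C_1+k$ we have
\begin{equation}\label{eq:zone}
|Z_i(W)|\le2^{C_2a_i}.
\end{equation}

\begin{defn}
Let $W,W'$ be disjoint small rooted sets with $|W'|\le|W|$, and let $j'$ be the
order of $W'$. The pair $(W,W')$ \emph{interacts} if
$\dist(Z_{j'}(W),E(W'))\le2m$. \emph{Clusters} are defined recursively.
Singletons are clusters, and if a pair of clusters $(W,W')$ interacts, then
$W\cup W'$, with the root of $W$, is a cluster.
\end{defn}

\begin{lem}\label{lem:stable}
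If $A$ contains no large cluster, then $A$ does not percolate, and every site
which is eventually infected lies in the envelope of a small cluster $W\subset A$.
\end{lem}
\begin{proof}
If $k=0$, singletons are large and $A$ is empty, so assume $k\ge1$. Partition $A$
into singletons and merge interacting pairs for as long as possible. This ends
with a partition into small clusters, no two of which interact. In particular,
the envelopes of two parts of equal order are at distance more than $2m$. Let
$E\supset A$ be the union of the envelopes of the parts. The lemma follows from
two claims.

\paragraph{Claim 1} The set $E$ is stable.

Let $x\notin E$ and $|I|=m$. Let $W_1,\dots,W_s$ be the parts whose envelopes meet
$x+Q_I$. Their orders are distinct, say $j_1>\dots>j_s$, and we set $j_{s+1}=0$.
For $i<s$ the pair $(W_i,W_{i+1})$ does not interact, so $Z_{j_{i+1}}(W_i)$ misses
$x+Q_I$. Hence
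\[E(W_i)\cap(x+Q_I)\subset E_{j_i-j_{i+1}}(W_i),\]
and this is trivially true for $i=s$ too. By Lemma~\ref{lem:shield}, $x$ is
shielded from $E\cap(x+Q_I)$ by at most $\sum_i(j_i-j_{i+1})\le k$ directions. Now
apply Remark~\ref{rem:shield}.

\paragraph{Claim 2} We have $E\ne Q_d$.

If $|S|\le2^h$, then $|S+B(0,1)|\ge|S|(d-h)/(h+1)$. Indeed, the usual downward
compressions do not increase $|S+B(0,1)|$, so we may assume that $S$ is a down-set.
Its elements then have size at most $h$. Each has at least $d-h$ upper neighbours,
and each of those has at most $h+1$ lower neighbours.

By~\eqref{eq:zone} we may take $h=C_2\varepsilon d$ for an envelope, so its
neighbourhood is at least $k+1$ times as large as itself. These neighbourhoods are
disjoint for parts of equal order. Thus each of the $k$ orders contributes at most
$2^d/(k+1)$ sites to $E$.
\end{proof}

\begin{lem}\label{lem:count}
There is a constant $c_1>0$ such that for every $B\subset Q_d$
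\[\Pp(A\cap B\text{ contains a large cluster})\le|B|\,2^{-c_1\Lambda}.\]
Moreover, $\Pp(0\in E(W)\text{ for some small cluster }W\subset A)=o(1)$.
\end{lem}
\begin{proof}
We first count the clusters of size $n$ rooted at $0$. Such a cluster is determined
by the ordered binary tree of its mergers, for which there are at most $4^n$
choices, and by the difference of the two roots at each merger. Given $W$ and $W'$
up to translation, with $W'$ of order $j$, the number of differences for which
they interact is at most
\[|Z_j(W)|\cdot|B(0,2m)|\cdot|E(W')|\le2^{C_3a_j},\]
where $C_3=2C_2+4m$. Here we used~\eqref{eq:zone} and $a_j\ge\log d$. The value of
$j$ at each merger is determined by the tree, and both subtrees there have at least
$w_{j-1}/K$ leaves. A binary tree with $n$ leaves has at most $n/s$ nodes both of
whose subtrees have at least $s$ leaves. Since $a_j\le\varepsilon Lw_{j-1}$, the
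number of clusters is at most
\[4^n\prod_{j=1}^k2^{C_3a_jKn/w_{j-1}}\le4^n2^{kKC_3\varepsilon Ln}\le2^{Ln/2}.\]
The last step holds for small $\varepsilon$, because $C_3$ does not depend on
$\varepsilon$.

Each of these clusters lies in $A$ with probability $2^{-Ln}$. So the first
probability is at most $|B|\sum_{n\ge w_k/K}2^{-Ln/2}$, and we recall that
$Lw_k=\Theta(\Lambda)$. A small cluster of size $n$ and order $j$ has
$|E(W)|\le2^{C_2a_j}\le2^{C_2K\varepsilon Ln}\le2^{Ln/4}$, and this bounds the number
of its translates whose envelope contains $0$. So the second probability is at
most $\sum_{n\ge1}2^{-Ln/4}=o(1)$.
\end{proof}

\subsection{Growth}
For the opposite bounds we reduce every model to subcube completion. Write
$Q_d=Q_m\times Q_{d-m}$, call the sets $Q_m\times\{y\}$ \emph{blocks}, and say that
a block is infected if all its sites are.

\begin{lem}\label{lem:block}
Under $\U$, the infected blocks spread at least as fast as the $\W_k$-process on
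$Q_{d-m}$.
\end{lem}
\begin{proof}
Take $X\in\U$ and a set $J\subset[m]$ of size $k+1$ meeting all its members. Suppose
that $y$ is the only uninfected block in a $(k+1)$-dimensional subcube of
$Q_{d-m}$. Let $\sigma$ map $J$ onto the directions of that subcube and fix
$[m]\setminus J$. For each $x$ in the block $y$ and each $e\in X$, the site
$x+\sigma(e)$ lies in another block of the subcube, so $x$ is infected at the next
step.
\end{proof}

We use two facts about $\W_k$, both immediate from its definition. First, the
$\W_j$-process is at least as fast as the $\W_k$-process when $j\le k$. Second,
let $I\subset[d]$, and call $y+Q_I$ the \emph{$I$-fibre} of
$y\subset[d]\setminus I$.
\begin{itemize}
\item[$(*)$] Suppose that the $I$-fibres of all proper subsets of $y$ are infected.
If $\|y\|>k$, then the fibre of $y$ is infected at the next step. If $\|y\|\le k$,
then the infection spreads inside it at least as fast as the
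$\W_{k-\|y\|}$-process.
\end{itemize}
Taking $I=\varnothing$, we see that a ball of radius $k$ percolates.

The induction on $k$ below is the familiar one, as in~\cite{CY}. To obtain the
right time, we arrange for all the fibres of a level to be filled simultaneously.

\begin{lem}\label{lem:growth}
For each $k\ge0$ there is $\beta_k\ge2$ such that the following hold for the
$\W_k$-process whenever $L\ge\beta_k$ and $k<d\le2^L$.
\begin{enumerate}
\item $\Pp(T<\infty)\ge2^{-\beta_k\Lambda}$.
\item If $d\ge\beta_kD$, then $\Pp\bigl(T>\beta_kD/\log(d/D)\bigr)\le4^{-d}$. In
particular, $\Pp(T>d)\le4^{-d}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume the lemma for all smaller values of $k$, if there are any. Let
$\beta=\max(k+1,\beta_0,\dots,\beta_{k-1})$. We choose $\beta_k\ge\beta$ last, and
the implicit constants below do not depend on it. Set $n_0=0$ and
$n_j=\min(d,\lceil\beta L^{2^{j-1}}\rceil)$ for $1\le j\le k$, and let $I_j=[n_j]$.
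For $0\le j\le k$ define
\[G_j=\{x\in Q_d:\|x\setminus I_i\|\le k-i\text{ for all }j\le i\le k\},\]
so that $G_k=Q_{I_k}$. List the elements of $x\in G_0$ in increasing order, with
zeros in front to make $k$ terms. The $j$th term is at most $n_j$, so
$|G_0|\le\prod_{j=1}^k(n_j+1)=O(\Lambda/L)$.

Say that $0$ is a \emph{seed} if $G_0\subset A$ and if, for all $1\le j\le k$ and
all $y\subset[d]\setminus I_j$ with $1\le\|y\|\le k$, the $\W_{j-1}$-process run
inside the $I_j$-fibre of $y$ fills that fibre in at most $n_j$ steps. Seeds at
other sites are defined by translation. Such a $y$ exists only if $n_j<d$, and then
$n_j\ge\beta L^{2^{j-1}}$. So by the induction hypothesis the condition on fibres
fails with probability at most $k(d+1)^k4^{-\beta L}\le1/2$. Both conditions are
increasing events, so Harris's inequality gives
\begin{equation}\label{eq:seed}
\Pp(0\text{ is a seed})\ge\tfrac12p^{|G_0|}\ge2^{-O(\Lambda)}.
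\end{equation}

\paragraph{Claim} If $0$ is a seed and $I_k\subset I\subset[d]$, then $Q_I$ is
infected by time $O(|I|)$.

Set $G_{k+1}=Q_I$ and suppose that $G_j$ is infected, where $0\le j\le k$. The set
$G_{j+1}$ is a down-set and a union of $I_j$-fibres, which we treat in order of
increasing $\|y\|$. Those with $\|y\|\le k-j$ form $G_j$. For $k-j<\|y\|\le k$ we have
$k-\|y\|\le j-1$, so each of these levels takes at most $n_j$ steps, by $(*)$ and
the definition of a seed. Each later level takes one step. Thus $G_{j+1}$ is
infected after at most $kn_j+|I|$ more steps, which proves the claim.

\medskip
Taking $I=[d]$ gives the first statement. For the second we have $\Lambda=D$. Let
$s=\lceil\beta'D/\log(d/D)\rceil$, where $\beta'$ is a large constant. The ratio
$D/\log(d/D)$ is at least $D/L\ge1$, and $D/L\ge L^{2^{k-1}}$ if $k\ge1$. Hence
$n_k+s=O(D/\log(d/D))$. For $\beta_k$ large enough we also have $s\le D/2$ and
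$n_k\le d/2$.

Fix a site $x$. The number of sites $x+y$ with $y\subset[d]\setminus I_k$ and
$\|y\|=s$ is at least $(d/(2s))^s\ge2^{\beta'D}$. We can choose
$2^{\beta'D}/(d+1)^{2k}$ or more of them at mutual distances greater than $2k$.
Whether $z$ is a seed depends only on the sites of $z+Q_{I_k}+B(0,k)$, and these
sets are disjoint for the chosen sites. By~\eqref{eq:seed}, the probability that
none of them is a seed is at most
\[\exp\left(-2^{\beta'D-O(D)}(d+1)^{-2k}\right)\le8^{-d},\]
as $d\le2^D$ and $\beta'$ is large. If $x+y$ is a seed, the Claim with
$I=I_k\cup y$ shows that $x$ is infected by time $O(n_k+s)$. A union bound over $x$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The blocks are initially infected independently with probability $2^{-2^mL}$. We
apply Lemmas~\ref{lem:block} and~\ref{lem:growth} with $2^mL$ and $d-m$ in place of
$L$ and $d$, which changes $D$ and $\Lambda$ by bounded factors. For $C$ large, we
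have $L\ge\varepsilon^{-1}\log d$ in both parts of the theorem.

Let $D\ge Cd$. Then $\Lambda\ge\min(D,Ld)\ge Cd$, so Lemmas~\ref{lem:stable}
and~\ref{lem:count} give $\Pp(T<\infty)\le2^{d-c_1\Lambda}\le2^{-c_1\Lambda/2}$.
Lemma~\ref{lem:growth} gives $\Pp(T<\infty)\ge2^{-O(\Lambda)}$.

Now let $D\le d/C$ and $p\le d^{-C}$, and write $t=D/\log(d/D)\ge1$. By
Lemma~\ref{lem:growth}, $T=O(t)$ except with probability $O(4^{-d})$. For the lower
bound take a small constant $\delta>0$ and $B=B(0,\delta t)$. Then
\[\log|B|\le\delta t\log\frac{ed}{\delta t}
\le\delta D\left(2+\log\frac e\delta\right)\le\frac{c_1D}2.\]
If $T\le\delta t/m$, then the process started from $A\cap B$ infects $0$. By
Lemmas~\ref{lem:stable} and~\ref{lem:count}, this has probability at most
$2^{-c_1D/2}+o(1)=o(1)$. So $T=\Theta(t)$ with probability $1-o(1)$. A finite $T$ is
at most $2^d$, so the event of probability $O(4^{-d})$ above contributes $o(1)$ to
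the conditional mean, which is therefore $\Theta(t)$.

The estimate of $p_c$ follows by applying the two parts with $D=Cd$ and $D=d/C$.
\end{proof}

\subsection{Extremal configurations}
\begin{proof}[Proof of Theorem~\ref{th:ext}, part 1]
Let $A$ percolate and set $E=\{x:\rho_k(\{x\}\mid A)=0\}$. Then $A\subset E$ and
$\I_k(E)=\I_k(A)$, so $E$ is $k$-closed. By Lemma~\ref{lem:shield} and
Remark~\ref{rem:shield} it is stable, whence $E=Q_d$. Evaluating at the sites of
size $k$ shows that the monomials $\prod_{i\in J}\xi_i$ with $|J|=k$ are independent
modulo $\I_k(Q_d)$. Thus $K|A|\ge\rho_k(A)=\rho_k(Q_d)\ge\binom dk$.

For the existence of the limit we use covering designs, as Shapira and
Tyomkyn~\cite{ST} did for weak saturation. By R\"odl's theorem~\cite{Rodl}, for
fixed $n>k$ there is a family of $(1+o(1))\binom dk/\binom nk$ sets
$J\subset[d-m]$ of size $n$ such that each $k$-subset of $[d-m]$ lies in one of
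them. (For $k=0$ take one set.) Place a percolating set of size $\mu_\U(m+n)$ in each
subcube $Q_m\times Q_J$. All blocks $y$ with $\|y\|\le k$ become infected, so
percolation occurs by Lemma~\ref{lem:block} and $(*)$. Hence
\[\limsup_{d\to\infty}\frac{\mu_\U(d)}{\binom dk}\le\frac{\mu_\U(m+n)}{\binom nk}.\]
Taking the lower limit in $n$ shows that $\mu_\U(d)/\binom dk$ converges to a finite
limit, which is at least $1/K$.
\end{proof}

For the maximal time we need long snakes. Constructions from error-correcting
codes are classical (see~\cite{PN}), and we include one for completeness.

\begin{lem}\label{lem:snake}
For fixed $\kappa$ we have $s_\kappa(d)\ge2^dd^{-O(1)}$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_{2^n}$ be a Hamilton path of $Q_n$. Choose binary words $\chi_s$ of
a common length $O(\log n)$ such that $\dist(\chi_s,\chi_{s'})\ge\kappa$ whenever
$0<\dist(g_s,g_{s'})\le\kappa+1$. To do so, colour $Q_n$ greedily with $n^{O(1)}$
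colours and repeat each bit of the colour $\kappa$ times.

Our sites are $(g,\alpha,\alpha',\varphi)$, where $\varphi$ moves round an isometric
cycle of length $6\kappa$ in $Q_{3\kappa}$. We go from $(g_s,\chi_s,\chi_s)$ to
$(g_{s+1},\chi_{s+1},\chi_{s+1})$ by updating $\alpha$, $g$ and $\alpha'$ in turn,
each along a geodesic, and advancing $\varphi$ by $2\kappa$ steps after each update.

Consider two sites of this path at distance less than $\kappa$. Their values of
$\varphi$ lie in an arc of length less than $\kappa$, which contains at most one of
the three positions where updates occur. So one of $\alpha,\alpha'$ stays constant
during each passage through the arc. Its value is some $\chi_s$ with
$\dist(g,g_s)\le1$, and $s$ is different for different passages. By the choice of
the words, our two sites belong to the same passage. No coordinate changes twice
during a passage, so the path is a $\kappa$-snake. It has length at least $2^n$ and
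dimension $n+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}, part 2]
As in~\cite{Har}, we make the infection crawl along a snake and trigger
percolation at its end. Let $\kappa=2m+1$, $q=2m+2k$ and $n=d-m-2q$. All our sets
are unions of blocks, and we describe them in $Q_{d-m}=Q_q\times Q_q\times Q_n$. Take
a $\kappa$-snake $(S_t)$ of length $\lambda=s_\kappa(n)$ in $Q_n$. In $Q_q\times Q_n$
set
\[P_t=\{0\}\times\{S_0,\dots,S_t\},\qquad P=P_\lambda\cup(Q_q\times\{S_\lambda\}).\]
Let $H\subset Q_q$ consist of the sites with fewer than $k$ ones, and
$H'\subset Q_{2q}$ of the sites with fewer than $k$ zeros. Define
\[R_t=(H\times P)\cup(Q_q\times P_t)\cup(H'\times Q_n).\]
Counting ones in the first $2q$ coordinates shows that the third part is at
distance more than $2m$ from the other two. In particular,
$R_\lambda\ne Q_{d-m}$.

\paragraph{Claim 1} The set $R_0$ percolates.

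By Lemma~\ref{lem:block} we may work with $\W_k$. Suppose that a subcube is infected
and an adjacent translate of it contains an infected ball (of that translate) of
radius $k-1$. By $(*)$ the translate follows at least the $\W_{k-1}$-process, so it
becomes infected. As $P$ is connected, the balls $H$ thus lead to the infection of
$Q_q\times P$, which contains $Q_{2q}\times\{S_\lambda\}$. As $Q_n$ is connected, the
balls $H'$ then lead to percolation.

\paragraph{Claim 2} If $t+\kappa\le\lambda$, then one step of the $\U$-process from
$R_t$ stays inside $R_{t+\kappa}$.

Let $x=(z,w,v)\notin R_{t+\kappa}$. By Remark~\ref{rem:shield} it suffices to shield
$x$ from $R_t\cap B(x,m)$ with at most $k$ directions. If this ball meets
$H'\times Q_n$, it meets no other part of $R_t$, and any $k$ zeros of $(z,w)$ will
do. Otherwise there are two cases.
\begin{itemize}
\item Let $(w,v)\in P$. Then $z\notin H$, and $v=S_{t'}$ with $t'\ge t+\kappa$. So the
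ball misses $Q_q\times P_t$, and any $k$ ones of $z$ will do.
\item Let $(w,v)\notin P$. The sites of the snake within distance $m$ of $v$ lie on a
segment $\Gamma$ of length $l\le2m$, which is a geodesic. After an automorphism of
$Q_n$ we have $\Gamma=\{[i]:0\le i\le l\}$. If $v\notin\Gamma$, then either $v_i=1$ for
some $i>l$, or $(v_i,v_{i+1})=(0,1)$ for some $i<l$, and we use these one or two
directions. If $v\in\Gamma$, then $w\ne0$ and $v\ne S_\lambda$, and we use one
direction witnessing each inequality. As $k\ge2$, this suffices.
\end{itemize}

The two claims give $M_\U(d)\ge\lambda/\kappa$. Lemma~\ref{lem:snake} and the trivial
bound $M_\U(d)\le2^d$ complete the proof.
\end{proof}

\section{Conclusion and open problems}
On the hypercube, every update family has the same order of $\log p_c$ as exactly
one $r$-neighbour model, and $r$ can be read off from its rules. In particular,
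there is no counterpart of the subcritical class of fixed dimension, in which $p_c$
stays bounded away from $0$.

Several problems remain. Our method loses constant factors in the exponent, so it
does not answer the following.
\begin{question}
Does $d^{-1/2^{\tau-1}}\log p_c(d,\U)$ converge for every update family?
\end{question}

Theorem~\ref{th:main} shows that exponentially slow configurations do not affect
the order of the mean percolation time in the range of its second part. It gives
no upper bound on the time when $p$ is close to $p_c$ or below it, so that part of
the question in~\cite{Har} remains open.
\begin{question}
Is $\mathbb E_{p_c}[T\mid T<\infty]=\Theta(d)$ for the $r$-neighbour model?
\end{question}

Finally, the condition $\tau\ge3$ in Theorem~\ref{th:ext} cannot be replaced by
$\tau\ge2$, in view of~\cite{Prz}. We have not classified the maximal time for
$\tau\le2$, nor found the exact power of $d$ for $\tau\ge3$.
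\begin{question}
Which update families with $\tau\le2$ have polynomial maximal percolation time?
\end{question}

\end{document}
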